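\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\w}{\wedge}
\newcommand{\der}{{\rm d}}
\newcommand{\M}{{\cal M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\pgf}[1]{\bigskip\noindent #1.\ }
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{lm}{Lemma}
\newtheorem{thm}{Theorem}
\begin{document}

\title{ALMOST-K\"AHLER EINSTEIN 4-MANIFOLDS AND VARIATIONS OF HODGE STRUCTURE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We classify the four-dimensional Einstein almost-K\"ahler non-K\"ahler structures that admit a non-constant holomorphic function. Variations of Hodge structure of Calabi-Yau type give complete ones with no local symmetry and with infinitely many moduli.
\end{abstract}

\pgf{1} Let $(\M,g)$ be a connected Riemannian manifold with an orthogonal almost complex structure $J$, and put $\omega(X,Y)=g(JX,Y)$. The structure $(\M,g,J)$ is almost-K\"ahler if $\der\omega=0$. It is strictly almost-K\"ahler if, moreover, $J$ is not integrable. A complex function is holomorphic if its differential has type $(1,0)$. We orient $\M$ by $J$.

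The problem behind this paper was posed in \cite{Go}.

\medskip\noindent
{\bf Goldberg's Conjecture}\\
{\it No compact Einstein manifold is strictly almost-K\"ahler.}

\medskip\noindent
Sekigawa \cite{Se} proved this for non-negative scalar curvature. Nurowski and Przanowski \cite{NP} found a non-compact Ricci-flat counterexample in dimension four. Tod extended it to all Gibbons-Hawking metrics with a translation invariant potential, and Armstrong \cite{Ar} characterized that family. Apostolov, Calderbank and Gauduchon \cite{ACG} found a second family, with potentials homogeneous of degree $-1$. We know of no other four-dimensional examples in the literature (see the survey \cite{AD}). All of them are Ricci-flat and have a Killing field. Complete homogeneous examples exist in dimensions six and higher \cite{ADM}.

Each of these four-dimensional examples also has non-constant local holomorphic functions. We determine all Einstein strictly almost-K\"ahler 4-manifolds with this property, assuming nothing about symmetry, the Weyl tensor or the Einstein constant. This is Theorem 1 of paragraph 5.

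The main new family comes from real variations of Hodge structure with Hodge numbers $(1,1,1,1)$, and its Nijenhuis tensor is given by the Yukawa coupling. It contains an infinite-dimensional space of complete structures on ${\bf R}^4$, and complete structures of finite Nijenhuis energy on plane bundles over closed surfaces, whose metrics have no Killing field even locally. This is Theorem 2 of paragraph 7. Paragraph 8 extends the construction to all dimensions divisible by four. The compact conjecture itself is not settled here.

\pgf{2} Let $\dim\M=4$. Locally there are $(1,0)$-forms $M,N$ such that
\begin{equation}
g=2(M\bar M+N\bar N),\qquad \omega=i\Omega_+,\qquad
\Omega_\pm=M\w\bar M\pm N\w\bar N.
\label{g}
\end{equation}
The self-dual 2-forms are spanned by $\Omega_+$, $M\w N$, $\bar M\w\bar N$, and the anti-self-dual ones by $\Omega_-$, $M\w\bar N$, $\bar M\w N$. The Levi-Civita connection is given by the unique imaginary 1-forms $\alpha_1,\alpha_2$ and complex 1-forms $\sigma,\pi$ for which
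\begin{equation}
\begin{aligned}
\der M&=-\alpha_1\w M+\sigma\w N+\pi\w\bar N,\\
\der N&=-\alpha_2\w N-\bar\sigma\w M-\pi\w\bar M.
\end{aligned}
\label{lc}
\end{equation}
Its curvature forms are
$$
\begin{aligned}
P_0&=\der(\alpha_1+\alpha_2)-2\pi\w\bar\pi,&\quad
P_1&=\der\pi+(\alpha_1+\alpha_2)\w\pi,\\
S_0&=\der(\alpha_1-\alpha_2)-2\sigma\w\bar\sigma,&
S_1&=\der\sigma+(\alpha_1-\alpha_2)\w\sigma.
\end{aligned}
$$
The next Lemma is standard. Its second part is the decomposition of the curvature operator $R$ \cite{Be}, written in this coframe.

\begin{lm}~
\begin{itemize}
\item[{\bf i)}] The structure is almost-K\"ahler iff $\pi$ has type $(0,1)$, and K\"ahler iff $\pi=0$.
\item[{\bf ii)}] The metric is Einstein iff $S_0,S_1$ are anti-self-dual. If ${\rm Ric}=\lambda g$, then
$$
\begin{aligned}
P_0&=(\lambda+2u)\Omega_+-2\mu M\w N+2\bar\mu\bar M\w\bar N,\\
P_1&=uM\w N+\bar\mu\,\Omega_++\Psi\bar M\w\bar N,\\
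S_0&=(\lambda+2k)\Omega_--2\nu M\w\bar N+2\bar\nu\bar M\w N,\\
S_1&=kM\w\bar N+\bar\nu\,\Omega_-+\Psi'\bar M\w N,
\end{aligned}
$$
with real $u,k$, and $R\omega=iP_0$. The metric is self-dual $(W^-=0)$ iff $\nu=\Psi'=0$ and $\lambda=-3k$.
\end{itemize}
\end{lm}

\noindent
Thus the scalar curvature $s$ and the $*$-scalar curvature $s^*$ satisfy $s^*-s=8u$. For an almost-K\"ahler structure this difference equals $|\nabla\omega|^2$, a constant multiple of the squared norm of the Nijenhuis tensor.

\pgf{3} Fix $\eps=\pm1$. Let $\Sigma$ be a connected Riemann surface with a metric $2\theta\bar\theta$, where $\theta$ has type $(1,0)$. Let $U\to\Sigma$ be a hermitian line bundle with a unitary connection form $A$, and let $\phi=C\theta$ be a $(1,0)$-form with values in $U^{-2}$. We call these data a {\it special surface} if, with $\alpha$ the imaginary form defined by the first equation,
\begin{equation}
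\begin{aligned}
\der\theta&=(\alpha-A)\w\theta,&\qquad \der\alpha&=\eps\,\theta\w\bar\theta,\\
\der\phi&=2A\w\phi,& \der A&=-\eps\,\theta\w\bar\theta+\phi\w\bar\phi.
\end{aligned}
\label{sp}
\end{equation}
Then $\phi$ is holomorphic and $\Sigma$ has Gauss curvature $|C|^2-2\eps$. Equations (\ref{sp}) say that the real symplectic connection
\begin{equation}
\nabla e_0=\alpha e_0+\theta e_1,\qquad
\nabla e_1=\eps\bar\theta e_0+Ae_1+\phi\bar e_1
\label{gm}
\end{equation}
on the span of $e_0,e_1,\bar e_1,\bar e_0$ is flat. For $\eps=1$ this is a polarized variation of Hodge structure of weight three, of the kind carried by a family of Calabi-Yau threefolds with $h^{2,1}=1$ \cite{BG,St}. In that case $U=H^{2,1}$, the metric is the Weil-Petersson metric and $C$ is the Yukawa coupling.

Let $\zeta$ be the fibre coordinate of $U$ in a unitary frame. On the total space of $U$ define
$$
x=1+\eps|\zeta|^2,\qquad \eta=\der\zeta+\zeta A+\bar\zeta\bar\phi,\qquad
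\bar\zeta\eta=p+iq,\qquad \chi=\eta+i\eps\zeta q,
$$
with $p,q$ real, and put
\begin{equation}
M=\frac{\chi}{\sqrt{|x|}},\qquad N=\sqrt{|x|}\;\theta .
\label{mn}
\end{equation}
A change of unitary frames changes only the phases of $M$ and $N$. Hence (\ref{g}) defines a structure on the whole set $x\neq0$. For $C=0$ it reduces to Calabi's ansatz.

\begin{lm}
On each component of the set $x\ne0$ the structure (\ref{mn}) is almost-K\"ahler, self-dual and Einstein, with ${\rm Ric}=-3\kappa g$, $\kappa=\eps\,{\rm sign}\,x$. The projection to $\Sigma$ is holomorphic, and
$$
s^*-s=8|C|^2|x|^{-3}.
$$
\end{lm}

\pf From (\ref{sp}) we get
$$
\der\eta=-A\w\eta-\bar\phi\w\bar\eta-\eps\zeta\,\theta\w\bar\theta,
$$
$$
i\,\der q=-\eta\w\bar\eta-\eps|\zeta|^2\theta\w\bar\theta,\qquad
\der x=2\eps\big(p-\re(\zeta^2\phi)\big).
$$
The definition of $\chi$ gives the algebraic identities
$$
\bar\zeta\chi=p+ixq,\quad \bar\chi=x\bar\eta-\eps\bar\zeta p,\quad
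\chi\w\bar\chi=x\,\eta\w\bar\eta,\quad 2iq\w\chi=\zeta\,\eta\w\bar\eta.
$$
Using the last one we find
$$
\der\chi=-(A+3i\eps q)\w\chi-\eps x\zeta\,\theta\w\bar\theta
-\bar\phi\w(\bar\eta+i\eps\bar\zeta q).
$$
The first two now show that (\ref{lc}) holds with
$$
\alpha_1=A+2i\eps q-\frac{i\eps}{x}\im(\zeta^2\phi),\qquad
\alpha_1-\alpha_2=\alpha+i\eps q,
$$
\begin{equation}
\sigma=\kappa\zeta\bar\theta,\qquad \pi=\frac{\bar C}{x\sqrt{|x|}}\,\bar M .
\label{conn}
\end{equation}
So $\pi$ has type $(0,1)$. The coefficient of $M\w N$ in $P_1$ is $u=|C|^2|x|^{-3}$. Finally,
$$
S_0=\eps(x\,\theta\w\bar\theta-\eta\w\bar\eta)=-\kappa\Omega_-,\qquad
S_1=\kappa\,\chi\w\bar\theta=\kappa M\w\bar N,
$$
and Lemma 1 applies.\qed

\pgf{4} We also need a Ricci-flat family. Take a constant $\delta$ with $\sin\delta>0$, a holomorphic function $h(z)$, and real coordinates $T$ and $y>0$. Put
$$
\theta=\frac{\der z}{1+|z|^2},\qquad
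\tau=\der T+\sin\delta\,\frac{\im(\bar z\der z)}{1+|z|^2},
$$
$$
\Phi=h(z)\exp\Big({\rm e}^{-i\delta}\big(2T+i\sin\delta\,\log(1+|z|^2)\big)\Big)\der z .
$$
Up to coordinates and the phase of $\theta$, this is the general local solution of
\begin{equation}
\begin{gathered}
\der\theta=\alpha\w\theta,\qquad \der\alpha=-2\theta\w\bar\theta,\qquad
\der\tau=i\sin\delta\;\theta\w\bar\theta,\\
\Phi\w\theta=0,\qquad \der\Phi=2{\rm e}^{-i\delta}\tau\w\Phi
\end{gathered}
\label{rf}
\end{equation}
with $\alpha$ imaginary, $\tau$ real and $\tau\w\theta\w\bar\theta\ne0$. Let $\psi=\Phi/y$ and $e={\rm e}^{-2i\delta}$. Define a complex 1-form $B$ by
\begin{equation}
\re({\rm e}^{-i\delta}B)=\tau,\qquad 2\,\re(B-\bar e\psi)=\der\log y .
\label{B}
\end{equation}

\begin{lm}
The coframe $M=\sqrt y\,B$, $N=\sqrt y\,\theta$ defines a self-dual Ricci-flat almost-K\"ahler structure with metric
$$
g=2y(\tau^2+\theta\bar\theta)+
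\frac{\big(\der y-2y\cos\delta\;\tau+2\,\re({\rm e}^{2i\delta}\Phi)\big)^2}{2y\sin^2\delta}.
$$
It is non-K\"ahler if $h\not\equiv0$, and $z$ is a holomorphic function.
\end{lm}

\pf We claim that
\begin{equation}
\der B=-\bar e\,B\w\psi+\bar B\w\bar\psi-\theta\w\bar\theta .
\label{dB0}
\end{equation}
After multiplication by ${\rm e}^{-i\delta}$, both sides have real part $\der\tau$. Without this factor, both have real part $2\tau\w\re({\rm e}^{i\delta}\psi)-2\,\re B\w\re(\bar e\psi)$. This proves the claim, since $\sin\delta\neq0$.

It follows that (\ref{lc}) holds with $\alpha_1=i\,\im(B-\bar e\psi)$, $\alpha_2=\alpha_1-\alpha$, $\sigma=\bar\theta$ and $\pi=r\bar M$, where $\psi=\bar rN$. By (\ref{rf}), $S_0=S_1=0$.\qed

\noindent
For $\cos\delta=0$ these metrics are of the kind built from Beltrami fields by Pantilie and Wood \cite{PW}. Compare also the affine monopoles of Calderbank \cite{Ca}. Our concern is their almost-K\"ahler structure.

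\pgf{5} We now show that nothing else occurs. Following the approach of Armstrong \cite{Ar}, we differentiate the structure equations until they close up.

\begin{lm}
Let $(\M,g,J)$ be a strictly almost-K\"ahler 4-manifold with ${\rm Ric}=-3\kappa g$, $\kappa\in{\bf R}$, and with a non-constant holomorphic function. Then $g$ is self-dual. Near each point of a dense open set there is a coframe in which
$$
\sigma=m\bar N,\quad \pi=r\bar M\ne0,\quad u=|r|^2,\quad \mu=\bar rm,\quad \Psi=-rb,
$$
\begin{equation}
\begin{aligned}
\der m+\alpha_1m&=\kappa M-m^2\bar M+r\xi\bar N,\\
\der r+(2\alpha_1+\alpha_2)r&=r\big(\bar mM+(\bar\xi-3m)\bar M+b\bar N\big),
\end{aligned}
\label{dm}
\end{equation}
for some functions $m,r,\xi,b$. If $\kappa\ne0$, then $\xi=-\bar m$. If $\kappa=0$ and $m\ne0$, then $\xi/\bar m$ is a constant of modulus one.
\end{lm}

\pf The metric, the harmonic form $\omega$ and the holomorphic function are real analytic. So $\nabla\omega$ and the differential of the function are non-zero on a dense open set. There we take $N$ proportional to this differential. Then $\der N\w N=0$. By (\ref{lc}) and Lemma 1, this means that $\pi=r\bar M$ and that $\sigma$ has type $(0,1)$.

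Write $Dr$ and $Dm$ for the left sides of (\ref{dm}). We have
$$
P_1=Dr\w\bar M+r\bar\sigma\w\bar N+|r|^2M\w N .
$$
Comparison with Lemma 1 gives $\sigma=m\bar N$, $Dr=r(\bar mM+a\bar M+b\bar N)$ for some $a,b$, and the stated values of $u,\mu,\Psi$. Next,
$$
S_1=(Dm+m^2\bar M)\w\bar N .
$$
Hence $\nu=\Psi'=0$ and $Dm=kM-m^2\bar M+r\xi\bar N$ for some $\xi$.

Put $\lambda=-3\kappa$, $n=|m|^2$, $B=\bar mM$ and $Z=\mu M\w N$. The formulae for $P_0$, $S_0$ and $Dm$ give
\begin{equation}
\begin{aligned}
\der\alpha_1&=(\lambda+k)M\w\bar M+(u-k-n)N\w\bar N-Z+\bar Z,\\
\der\alpha_2&=-kM\w\bar M+(\lambda+u+k+n)N\w\bar N-Z+\bar Z,\\
\der B&=-kM\w\bar M-nN\w\bar N-\bar r\bar\xi M\w N+\bar Z .
\end{aligned}
\label{da}
\end{equation}
Let the subscripts $1,2,\bar1,\bar2$ denote the coefficients of $M,N,\bar M,\bar N$ in $\der k$, $\der a+\alpha_1a$ and $\der\xi-\alpha_1\xi$. The $M\w N$ and $M\w\bar M$ components of $\der(Dr/r)=\der(2\alpha_1+\alpha_2)$ are
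$$
\bar\xi=a+3m,\qquad a_1=2\lambda+2k .
$$
Therefore
\begin{equation}
\xi_{\bar1}=2\lambda+5k .
\label{xi}
\end{equation}
The identity $\der(Dm)+\alpha_1\w Dm=m\,\der\alpha_1$ has the components
$$
\begin{array}{ll}
M\w\bar M:&k_{\bar1}=-(\lambda+3k)m,\\
M\w N:&k_2=0,\\
M\w\bar N:&\xi_1=-\bar m\xi,\\
N\w\bar N:&\xi_2=\bar rm,\\
\bar M\w\bar N:&\xi_{\bar1}=n-k-|\xi|^2 .
\end{array}
$$
In the third line we used $k_{\bar 2}=0$, which holds because $k$ is real. The last line and (\ref{xi}) give the constraint
\begin{equation}
|\xi|^2=n-2(\lambda+3k).
\label{con}
\end{equation}

The first two lines say that $\der k=-(\lambda+3k)(B+\bar B)$. So $B+\bar B$ is closed wherever $\lambda+3k\ne0$. By (\ref{da}) this forces $\xi=\bar m$ there, which contradicts (\ref{con}). Thus $k=\kappa$, the metric is self-dual, and $|\xi|^2=n$.

The $M$ component of the differential of $|\xi|^2=n$ reads
$$
-n\bar m-\kappa\xi=(\kappa-n)\bar m,
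$$
that is, $\kappa(\xi+\bar m)=0$. If $\kappa=0$ and $m\ne0$, the function $\xi/\bar m$ has modulus one. The formulae for $\xi_1$, $\xi_2$ and $Dm$ show that its differential has no $(1,0)$ part, so it is constant.\qed

It remains to integrate (\ref{dm}).

\medskip\noindent
{\it The case $\kappa\neq0$.} Scale $g$ so that $\kappa=\pm1$. We have
$$
\der n=(\kappa-n)(B+\bar B)-\bar rm^2N-r\bar m^2\bar N,
$$
so $n$ cannot equal $\kappa$ on an open set. Where $n\ne\kappa$, define
$$
x=\frac{\kappa}{\kappa-n},\qquad \eps=\kappa\,{\rm sign}\,x,\qquad
\zeta=\kappa\sqrt{|x|}\,m,\qquad G=\kappa x\bar rm^2N .
$$
Then $x-1=\kappa xn=\eps|\zeta|^2$ and
\begin{equation}
\der\log|x|=B+\bar B-G-\bar G .
\label{dx}
\end{equation}
Define further
$$
\theta=\frac N{\sqrt{|x|}},\qquad \phi=x\bar rN,
$$
$$
A=\alpha_1-(B-\bar B)+\tfrac12(G-\bar G),\qquad
\alpha=\alpha_1-\alpha_2-\tfrac12(B-\bar B).
$$

We check (\ref{sp}). Since $\der N=(B-\alpha_2)\w N$ and $G\w N=0$, equations (\ref{dm}) and (\ref{dx}) give $\der\theta=(\alpha-A)\w\theta$ and $\der\phi=2A\w\phi$. Equations (\ref{da}) give
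$$
\der\alpha=(\kappa-n)N\w\bar N=\eps\,\theta\w\bar\theta .
$$
From $\der^2\phi=0$ we see that the imaginary form $\der A$ is a multiple of $N\w\bar N$. The three terms of $A$ contribute $u-\kappa-n$, $2n$ and $u(x^2-1)$ to the coefficient. Hence $\der A=\phi\w\bar\phi-\eps\,\theta\w\bar\theta$.

The form $\theta$ defines a local fibration over a Riemann surface. As $\der\alpha$ and $\der A$ are basic, $\alpha$ and $A$ become basic after a change of the phases of $M$ and $N$. Then $\theta$ and $\phi$ are basic by (\ref{sp}), and we have a special surface. Finally, (\ref{dm}) and (\ref{dx}) give
$$
\eta=\der\zeta+\zeta A+\bar\zeta\bar\phi=\sqrt{|x|}\,M-i\zeta\,\im B .
$$
Thus $q=\eps\,\im B$ and $\chi=\sqrt{|x|}\,M$. This is the coframe (\ref{mn}).

\medskip\noindent
{\it The case $\kappa=0$, $m\equiv0$.} Here $\omega$ is an eigenform of $R$. Armstrong \cite{Ar} proved that an Einstein strictly almost-K\"ahler 4-manifold with this property belongs locally to Tod's family.

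\medskip\noindent
{\it The case $\kappa=0$, $m\ne0$.} Write $\xi/\bar m=e={\rm e}^{-2i\delta}$, where $\delta=0$ or $\sin\delta>0$. Choose the phase of $M$ so that $m=y^{-1/2}>0$. Put
$$
\theta=mN,\quad \alpha=\alpha_1-\alpha_2,\quad \psi=\bar rN,\quad \Phi=y\psi,\quad
\tau=\re({\rm e}^{-i\delta}B).
$$
The first equation of (\ref{dm}) gives (\ref{B}) and $\alpha_1=i\,\im(B-\bar e\psi)$. The second gives $\der\psi=((e-1)B+e\bar\psi)\w\psi$, whence $\der\Phi=(eB+\bar B)\w\Phi$. The last equation of (\ref{da}) becomes (\ref{dB0}). Together with $S_0=S_1=0$, this proves all of (\ref{rf}). For $\sin\delta>0$ we are therefore in the situation of Lemma 3.

For $\delta=0$ we have $\tau=\der T$, and ${\rm e}^{-2T}\Phi$ is a holomorphic 1-form on a domain of the round sphere. By (\ref{B}) it equals $-\partial V$, where $V={\rm e}^{-2T}y$ is a positive harmonic function on that domain. Writing $B=\der T+i\varrho/V$ and using (\ref{dB0}), we get
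$$
g=2{\rm e}^{2T}\big(V(\der T^2+\theta\bar\theta)+V^{-1}\varrho^2\big),\qquad
\der\varrho=2\,\der T\w\im\partial V+iV\theta\w\bar\theta .
$$
This is the Gibbons-Hawking metric with radius ${\rm e}^{2T}$ and potential $\frac12{\rm e}^{-2T}V$, that is, the family of \cite{ACG}.

\medskip
We have proved the following.

\begin{thm}
An Einstein strictly almost-K\"ahler 4-manifold that admits a non-constant holomorphic function is self-dual. Near each point of a dense open set it has the following form.
\begin{itemize}
\item[{\bf i)}] If $s\ne0$, it is homothetic to the structure (\ref{mn}) of a special surface with $C\ne0$.
\item[{\bf ii)}] If $s=0$, it belongs to Tod's family, to the family of \cite{ACG}, or to the family of Lemma 3 with $h\neq0$.
\end{itemize}
Conversely, the structures of Lemmas 2 and 3 with $C\not\equiv0$, respectively $h\not\equiv0$, are Einstein and strictly almost-K\"ahler, and have non-constant local holomorphic functions.
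\end{thm}

\pgf{6} We pass to global properties. From now on $\eps=1$. Then $x\ge1$, the structure (\ref{mn}) is defined on the whole total space $\M$ of $U$, and ${\rm Ric}=-3g$. The zero section is isometric to $\Sigma$. By (\ref{conn}), the formulae of paragraph 5 hold where $C\ne0$, with
$$
m=\zeta/\sqrt x,\qquad r=\bar Cx^{-3/2},\qquad \xi=-\bar m .
$$

\begin{lm}
If $\Sigma$ is complete, so is $\M$.
\end{lm}

\pf The projection does not increase lengths. So a curve of finite length stays over a compact subset of $\Sigma$. In (\ref{dx}) we have $|B|\le|M|$ and $|G|\le|C||N|$. Hence $\log x$ is bounded along the curve, and the curve stays in a compact set.\qed

A Killing field need not preserve $J$. The next Lemma controls this.

\begin{lm}
Let $C\not\equiv0$. Every closed real 2-form on $\M$ of type $(2,0)+(0,2)$ is a constant multiple of $\Lambda=Z+\bar Z$.
\end{lm}

\pf On the connected dense set $\zeta C\ne0$, write the form as $fZ+\bar f\bar Z$. By (\ref{lc}) and (\ref{dm}),
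$$
\der Z=-u(B+\bar B)\w N\w\bar N .
$$
So the form is closed iff
$$
f_{\bar1}=0,\qquad f_{\bar2}=(f-\bar f)\,r\bar m/m .
$$
The $\bar M\w\bar N$ component of $\der^2f=0$ is then
$$
\im\big(mf_1+(1-2n)f\big)=0 .
$$

On a fibre $M=\der m/(1-n)$. Thus $f$ is a holomorphic function of $m$ there, and $f_1=(1-n)f'$. Let $E=|m|\,\partial/\partial|m|$, and consider the harmonic functions
$$
v_1=(E+1)\,\im f,\qquad v_2=(E+2)\,\im f .
$$
Our condition says that $v_1=|m|^2v_2$. Taking the Laplacian gives $(E+1)v_2=0$, and hence $Ev_1=v_1$. Therefore $v_1=(E+1)(v_2-v_1)=-2v_1$. So $v_1=v_2=0$ and $f$ is real. Then $f_{\bar1}=f_{\bar2}=0$, and $f$ is constant.\qed

\begin{lm}
Let $\Sigma$ be complete. Suppose that $C\not\equiv0$ has at least three distinct zeros on the universal cover of $\Sigma$. Then no open subset of $(\M,g)$ has a non-zero Killing field or a K\"ahler structure of either orientation.
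\end{lm}

\pf We may assume that $\Sigma$ is simply connected. On a simply connected analytic Riemannian manifold every germ of a Killing field extends globally \cite{No}. So let $X$ be a Killing field on $\M$.

The form ${\cal L}_X\omega$ is closed, self-dual and orthogonal to $\omega$. By Lemma 6 it is a constant multiple of $\Lambda$. By Lemma 1, $\Lambda$ is a non-zero constant multiple of the vector product $\omega\times R\omega$ of self-dual forms. Since $X$ preserves $R$, the form ${\cal L}_X\Lambda$ is a constant multiple of
$$
\Lambda\times R\omega+\omega\times R\Lambda .
$$
This is linear in $\Lambda$, so the flow of $X$ preserves the zero set $\zeta C=0$ of $\Lambda$. Therefore $X$ is tangent to the zero section, and restricts to a Killing field of $\Sigma$.

The zeros of $C$ are isolated, and they are the points where the Gauss curvature equals $-2$. So the flow fixes them. An automorphism of a simply connected Riemann surface that fixes three points is the identity. Hence $X$ vanishes on $\Sigma$.

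If $X\neq0$, its flow rotates each normal plane of $\Sigma$ non-trivially. Invariance of the curvature then gives $\Psi=0$ on $\Sigma$, so $b=0$ there. But along $\Sigma$ equation (\ref{dm}) gives $\der\log|C|^2=b\bar N+\bar bN$. Thus $|C|$ is constant, contrary to the assumption. So $X=0$.

A self-dual Einstein metric that is K\"ahler for the positive orientation has constant holomorphic sectional curvature, and so has Killing fields. A self-dual metric that is K\"ahler for the negative orientation has $s=0$. Both are excluded.\qed

\pgf{7} We give two sources of complete special surfaces.

\medskip\noindent
{\it Closed surfaces.} Let $\Sigma$ be a closed Riemann surface of genus $\gamma\ge2$ with canonical bundle $K$. Let $U$ be a holomorphic line bundle of degree $d$, $|d|<\gamma-1$, and let $\phi\neq0$ be a holomorphic section of $KU^{-2}$. Every effective divisor of degree $2(\gamma-1-d)$ is the divisor of such a $\phi$ for a suitable $U$. Consider the Higgs bundle given by the chain
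$$
UK\xrightarrow{\ 1\ }U\xrightarrow{\ \phi\ }U^{-1}\xrightarrow{\ 1\ }U^{-1}K^{-1},
$$
where each arrow is a $K$-valued component of the Higgs field $\Theta$. Its only proper non-zero invariant subbundles are the sums of the last one, two and three terms. Their degrees are
$$
-(d+2\gamma-2),\qquad -2(d+\gamma-1),\qquad -(d+2\gamma-2),
$$
so it is stable.

By Simpson's theorem \cite{Si}, a stable Higgs bundle of degree zero has a hermitian metric, unique up to scale, for which the sum of the Chern connection and $\Theta+\Theta^*$ is flat. For $|t|=1$ the map ${\rm diag}(1,t,t^2,t^3)$ multiplies $\Theta$ by $t$, which does not affect this equation. By uniqueness the four summands are therefore orthogonal. The Higgs bundle is isomorphic to its dual, so after scaling the mutually inverse summands carry dual metrics. The flat connection is then (\ref{gm}), and $\Sigma$ is a special surface.

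The form $\phi$ has infinitely many zeros on the universal cover, so Lemma 7 applies. By (\ref{sp}),
$$
\int_\Sigma i\phi\w\bar\phi=2\pi(\deg UK+\deg U)=4\pi(\gamma-1+d).
$$
The volume form of $\M$ is $x\,(i\eta\w\bar\eta)\w(i\theta\w\bar\theta)$. Hence
$$
\int_\M u=2\pi\int_1^\infty\frac{\der x}{x^2}\int_\Sigma i\phi\w\bar\phi=8\pi^2(\gamma-1+d).
$$

\medskip\noindent
{\it Discs.} We use the description of special geometry by a prepotential \cite{BG,St}. Let $Q$ be a symplectic form on ${\bf R}^4$, and put $\langle v,w\rangle=iQ(v,\bar w)$ on ${\bf C}^4$. Choose orthogonal vectors $f_0,f_1$ of square norms $1,-1$ with $Q(f_0,f_1)=0$. For $F$ holomorphic on $|z|<2$, put
$$
Y=f_0+zf_1+(zF'-2F)\bar f_0+F'\bar f_1 .
$$
Then $Q(Y,Y')=0$, $Q(Y',Y'')=iF'''$ and
$$
H=\langle Y,Y\rangle=1-|z|^2+|F'|^2-|zF'-2F|^2 .
$$

Let $\sup|F|$ be small. Then $H$ is $C^2$-close to $1-|z|^2$ on $|z|\le3/2$. So $\Sigma_F=\{|z|<3/2,\ H>0\}$ is a smoothly bounded disc, and $|H_z|^2-HH_{z\bar z}$ is close to $1$. Hence
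$$
2\theta\bar\theta=-2(\log H)_{z\bar z}\,\der z\,\der\bar z
$$
is a complete metric on $\Sigma_F$.

Let $e_0=Y/\sqrt H$. The part of $Y'$ orthogonal to $Y$ has square norm $H(\log H)_{z\bar z}<0$. Normalize it to a vector $e_1$ of square norm $-1$. Differentiating the scalar products of $e_0,e_1,\bar e_1,\bar e_0$ gives (\ref{gm}) for the trivial connection, with $\phi$ a nowhere zero multiple of $F'''\der z$. So $\Sigma_F$ is a special surface.

Suppose that two functions $F$ and $\tilde F$ give isomorphic strictly almost-K\"ahler structures. The zero section is the closure of the set $\{\mu=0,\ u\ne0\}$, so $\Sigma_F$ and $\Sigma_{\tilde F}$ are holomorphically isometric. The metric of a special surface determines $|C|$ through its Gauss curvature. Where $C\ne0$ we may choose the frame of $U$ so that $C>0$, and then (\ref{sp}) determines $A$ and $\alpha$. Hence the two frames $(e_0,e_1)$ differ locally by a constant element of ${\rm Sp}(4,{\bf R})$. By analytic continuation this element maps the projective curve $[Y]$ onto $[\tilde Y]$, and that curve determines $\tilde F$.

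\medskip
Together with Lemmas 2, 5 and 7, this proves the following.

\begin{thm}
There are complete strictly almost-K\"ahler structures with self-dual Einstein metric, ${\rm Ric}=-3g$, on the following 4-manifolds.
\begin{itemize}
\item[{\bf i)}] On every oriented plane bundle of Euler number $d$ over a closed oriented surface of genus $\gamma$, provided that $|d|<\gamma-1$. There is one for each triple $(\Sigma,U,\phi)$ as above, and it satisfies
$$
\int_\M(s^*-s)=64\pi^2(\gamma-1+d).
$$
\item[{\bf ii)}] On ${\bf R}^4$. There is one for each sufficiently small holomorphic function $F$ on $|z|<2$ with $F'''\not\equiv0$. Each isomorphism class arises from at most a ten-parameter set of functions $F$, so these structures have infinitely many moduli.
\end{itemize}
The metrics in {\bf i)}, and those in {\bf ii)} for which $F'''$ has three distinct zeros in $\Sigma_F$, have no Killing field and no K\"ahler structure, even locally.
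\end{thm}

\noindent
For $F=0$ the construction gives the complex hyperbolic plane. Explicit self-dual Einstein metrics without continuous symmetries were obtained earlier, by a different method, in \cite{Ca}.

\pgf{8} Lemma 2 has an analogue in higher dimensions. Let $\Sigma$ be a projective special K\"ahler manifold of complex dimension $\ell$ \cite{St}. This means that $\Sigma$ has a metric $2\sum\theta^a\bar\theta^a$ and a variation of Hodge structure whose flat connection reads, in unitary frames,
$$
\nabla e_0=\alpha e_0+\theta^ae_a,\qquad
\nabla e_a=\bar\theta^ae_0+A^b_ae_b+\phi_{ab}\bar e_b .
$$
Here $\phi_{ab}=C_{abc}\theta^c$ with $C$ totally symmetric, and repeated indices are summed.

Let $U=H^{2,1}$ be the bundle spanned by the $e_a$, with fibre coordinates $\zeta^a$. Put
$$
\eta^a=\der\zeta^a+A^a_b\zeta^b+\bar\phi_{ab}\bar\zeta^b,\qquad
\bar\zeta^a\eta^a=p+iq,\qquad \sigma=\zeta^a\bar\theta^a .
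$$
Let $L$ be the positive hermitian matrix $(\delta_{ab}+\zeta^a\bar\zeta^b)$. Define the columns of 1-forms
$$
M=L^{-1/2}(\eta+i\zeta q),\qquad N=L^{1/2}\theta .
$$
These formulae are what one expects from the quaternionic quotient \cite{GL} of the Ferrara-Sabharwal metric \cite{FS} by its dilatation. The proof does not use this.

\begin{thm}
Let $g=2(M^a\bar M^a+N^a\bar N^a)$, and let $J$ be the almost complex structure for which $M^a,N^a$ have type $(1,0)$. Then $(g,J)$ is an Einstein almost-K\"ahler structure on the $4\ell$-dimensional total space of $U$. It is strictly almost-K\"ahler if $C\not\equiv0$, and complete if $\Sigma$ is complete. For $\ell\ge2$ the metric is quaternionic K\"ahler.
\end{thm}

\pf We may assume $\ell\ge2$. Flatness gives
$$
\der\alpha=\theta^a\w\bar\theta^a,\qquad
\der\eta^a=-A^a_b\w\eta^b-\bar\phi_{ab}\w\bar\eta^b-\theta^a\w\sigma,
$$
and hence $i\,\der q=-\eta^a\w\bar\eta^a-\bar\sigma\w\sigma$. In a frame with $\zeta=(\zeta^1,0,\dots,0)$ at the given point, the algebraic identities in the proof of Lemma 2 give
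$$
M^a\w\bar M^a=\eta^a\w\bar\eta^a,\qquad
N^a\w\bar N^a=\theta^a\w\bar\theta^a+\bar\sigma\w\sigma .
$$
Therefore $\omega=\der(i\alpha+q)$ is closed.

With $\beta=\alpha+iq$, and using $\phi_{ab}\w\theta^a=0$, we also get
$$
\begin{aligned}
S_0&:=\der\beta-2\sigma\w\bar\sigma=N^a\w\bar N^a-M^a\w\bar M^a,\\
S_1&:=\der\sigma+\beta\w\sigma=M^a\w\bar N^a .
\end{aligned}
$$
So $-iS_0$, $2\,\re S_1$, $2\,\im S_1$ are the fundamental forms of an almost quaternion-hermitian structure for $g$. They satisfy
$$
\der S_0=2\sigma\w\bar S_1-2\bar\sigma\w S_1,\qquad
\der S_1=\sigma\w S_0-\beta\w S_1 .
$$
Hence they generate a differential ideal, and the fundamental 4-form $4S_1\w\bar S_1-S_0\w S_0$ is closed. By Swann's theorem \cite{Sw}, in dimension at least eight these two properties imply that $g$ is quaternionic K\"ahler. In particular it is Einstein.

At points of the zero section the $(0,2)$ part of $\der M^a$ is $-\bar\phi_{ab}\w\bar M^b$. So $J$ is not integrable if $C\not\equiv0$.

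Finally, $x=1+|\zeta|^2$ satisfies $\der x=2p-2\,\re(\phi_{ab}\zeta^a\zeta^b)$. Thus $\der\log x$ is bounded over compact subsets of $\Sigma$, and completeness follows as in Lemma 5.\qed

\pgf{9} The four-dimensional structures of paragraph 6 with $C\not\equiv0$ have no compact quotients, since $x=(1-|\mu|^2/u)^{-1}$ is an unbounded continuous invariant. We do not know whether every complete Einstein strictly almost-K\"ahler 4-manifold is, up to scale, covered by one of them. A positive answer would prove Goldberg's conjecture in dimension four.

\end{document}
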